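# One cancellation proves Uncu's finite Göllnitz–Gordon identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uncu proved two polynomial identities equating double sums of Gaussian coefficients in bases $q$ and $q^4$ with the Berkovich–McCoy–Orrick polynomials. We prove both by expanding one finite product in two ways, using only the $q$-binomial theorem and $1-t^2=(1-t)(1+t)$. The same calculation gives his two little Göllnitz analogues. We also give short proofs of the partition interpretations and of the other two theorems in his introduction.

## 1. Introduction

All series are formal. Write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(a,b,\dots;q)_n=(a;q)_n(b;q)_n\cdots$. Put
$$
{n\brack k}_q=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}\qquad(0\le k\le n),
$$
and let ${n\brack k}_q=0$ for all other integers $n,k$. Finally, let
$$
G(m,n)=\frac{3m^2+m}{2}+2mn+n^2=(m+n)^2+\binom{m+1}{2}.
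$$

**Theorem 1.** *For every integer $M$,*
$$
\sum_{m,n\ge0}x^{m+n}q^{G(m,n)}{2(M-m-n)\brack m}_q{M-m-n+\lfloor n/2\rfloor\brack\lfloor n/2\rfloor}_{q^4}
=\sum_{r,j\ge0}x^jq^{r^2+j^2}{M-r\brack j}_{q^2}{j\brack r}_{q^2}.\tag{1}
$$

Uncu's main theorem [7, Theorem 1.1] consists of the two cases
$$
(M,x)=(N+1,\,1)\qquad\text{and}\qquad(M,x)=(N,\,q^2),\qquad N\ge0.
$$
His little Göllnitz identities [7, Theorem 4.5] are the cases $(M,x)=(N,q)$ and $(N-1,q^3)$, the latter multiplied by $q$.

### Previous proofs

Uncu gives two proofs of his Theorem 1.1, and I know of no others.

The first adapts Kurşungöz's method of moves [5]. It builds Göllnitz–Gordon partitions from minimal configurations by moving singletons and pairs. It needs rules for pairs crossing singletons, the reversibility of these rules, and their effect on the largest part. This identifies the left side as a generating function. The right side is then identified by quoting Berkovich, McCoy and Orrick [2].

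The second uses computer algebra to find and certify recurrences for the summands. It derives a common third-order recurrence for the sums and checks three initial values for each identity. The little Göllnitz identities need another computation of this kind.

### What is new

The contribution is the proof in Section 2. It needs no partitions, no recurrence for either double sum, no computer, and no result from [2] or [7]. The observation behind it is that, once $m+n$ is fixed, the left side of (1) is a single coefficient of a finite product, and half of that product's numerator cancels.

The ingredients have precedents. Guo and Yang [3] compare coefficients in $(-z;q)_n/(z^2;q^2)_n=1/(z;q)_n$. Uncu uses that same cancellation for the case $k=0$ of [7, Theorem 2.7]. Wang [8, proof of Theorem 1.5] uses the infinite-product form of our cancellation, inside a contour integral, to prove Kurşungöz's unbounded identities. To reach the bounded identities, we let the length of the product depend on the coefficient being extracted.

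Sections 3 and 4 are supplements, and the proof of Theorem 1 does not depend on them.

## 2. Proof of Theorem 1

We use the two finite forms of the $q$-binomial theorem [1, Theorem 3.3]. For $L\ge0$,
$$
(-zq;q)_L=\sum_{m\ge0}q^{\binom{m+1}2}{L\brack m}_qz^m,
\qquad
\frac1{(z;q)_{L+1}}=\sum_{n\ge0}{L+n\brack n}_qz^n.\tag{2}
$$

*Proof.* Fix $j\ge0$ and put $L=M-j$. We compare the coefficients of $x^j$ in (1). If $L<0$, both are zero, so let $L\ge0$. Cancelling the factors $1+zq^{2i}$ for $0\le i\le L$ gives
$$
(-zq;q)_{2L}\cdot\frac{1+z}{(z^2;q^4)_{L+1}}=\frac{(-zq;q^2)_L}{(z;q^2)_{L+1}}.\tag{3}
$$
By (2), the fraction on the left equals $\sum_{n\ge0}{L+\lfloor n/2\rfloor\brack\lfloor n/2\rfloor}_{q^4}z^n$. Expanding the other three factors by (2) and taking the coefficient of $z^j$, we get
$$
\sum_{m+n=j}q^{\binom{m+1}2}{2L\brack m}_q{L+\lfloor n/2\rfloor\brack\lfloor n/2\rfloor}_{q^4}
=\sum_{r\ge0}q^{r^2}{L\brack r}_{q^2}{M-r\brack j-r}_{q^2}.\tag{4}
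$$
Moreover,
$$
{L\brack r}_{q^2}{M-r\brack j-r}_{q^2}={M-r\brack j}_{q^2}{j\brack r}_{q^2},
$$
since both sides vanish for $r>\min(j,L)$ and otherwise equal
$$
\frac{(q^2;q^2)_{M-r}}{(q^2;q^2)_r\,(q^2;q^2)_{j-r}\,(q^2;q^2)_{L-r}}.
$$
Thus (4), multiplied by $q^{j^2}$, says that the coefficients of $x^j$ in (1) agree. ∎

**Remark.** For completeness, here is the standard proof of (2). The series $f(z)=(bz;q)_\infty/(cz;q)_\infty=\sum f_nz^n$ satisfies $(1-cz)f(z)=(1-bz)f(qz)$. Hence $(1-q^n)f_n=(c-bq^{n-1})f_{n-1}$, and so
$$
\frac{(bz;q)_\infty}{(cz;q)_\infty}=\sum_{n\ge0}\frac{\prod_{i=0}^{n-1}(c-bq^i)}{(q;q)_n}\,z^n.\tag{5}
$$
The choices $(b,c)=(-q,-q^{L+1})$ and $(q^{L+1},1)$ give (2). The choice $(-1,0)$ gives Euler's sum, used in Section 4:
$$
(-z;q)_\infty=\sum_{n\ge0}\frac{q^{\binom n2}z^n}{(q;q)_n}.\tag{6}
$$

## 3. The partition interpretations

Uncu's first proof also shows that his double sums count partitions with gap conditions. This too follows without moves. We subtract a staircase, a classical device used systematically by Kanade and Russell [4].

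Let $k,N\ge0$ and $l,d\ge1$ be integers with $d\mid k$. Consider the partitions $l\le\lambda_1\le\dots\le\lambda_j\le N$, including the empty one, such that
$$
\lambda_{i+1}-\lambda_i\ge k,\quad\text{with equality allowed only if }\lambda_i\equiv l\pmod d.
$$
Let $P_{k,l,d}(N)$ be the sum of $x^jq^{\lambda_1+\dots+\lambda_j}$ over these partitions. Put
$$
B_j=N-l-k(j-1),\qquad E_j=lj+k\binom j2.
$$

**Proposition 2.** *Let $\delta=1$ if $N<l-k$, and $\delta=0$ otherwise. Then*
$$
P_{k,l,d}(N)=\delta+\sum_{m,n\ge0}x^{m+n}q^{E_{m+n}+\binom{m+1}2}{B_{m+n}\brack m}_q{\lfloor B_{m+n}/d\rfloor+\lfloor n/2\rfloor\brack\lfloor n/2\rfloor}_{q^{2d}}.\tag{7}
$$

*Proof.* The coefficient of $x^0$ is $1$ on both sides, because $\delta=1$ exactly when $B_0<0$. Fix $j\ge1$ and write $B=B_j$. If $B<0$, the coefficient of $x^j$ is zero on both sides, so let $B\ge0$.

Set $\mu_i=\lambda_i-l-k(i-1)$. This lowers the size by $E_j$. It is a bijection onto the sequences $0\le\mu_1\le\dots\le\mu_j\le B$ in which only multiples of $d$ may repeat. The generating function of these sequences is the coefficient of $z^j$ in
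$$
\prod_{\substack{0\le i\le B\\ d\nmid i}}(1+zq^i)\prod_{\substack{0\le i\le B\\ d\mid i}}\frac1{1-zq^i}
=(-zq;q)_B\cdot\frac{1+z}{(z^2;q^{2d})_{\lfloor B/d\rfloor+1}}.\tag{8}
$$
Expanding the right side by (2) gives (7). ∎

Proposition 2 contains the following results of [7].

- **Uniform gaps.** The case $d=1$ is Theorem 2.6.
- **Göllnitz–Gordon partitions.** The cases $k=d=2$ and $l\in\{1,3\}$ are Theorem 3.5. For $l=3$ and $N=0$, the term $\delta$ supplies the empty partition, which the formula in [7] omits.
- **Little Göllnitz partitions.** Those without a part $1$ are counted by $P_{2,2,2}(N)$. For $N\ge1$, those with a part $1$ are counted by $xqP_{2,4,2}(N)$. This gives Theorem 4.3.

Letting $N\to\infty$ gives the unbounded versions [7, Theorems 2.3, 3.3 and 4.2].

For $(k,l,d)=(2,1,2)$ and $N=2M-1\ge1$, identity (8) is (3). So both sides of (1) count Göllnitz–Gordon partitions with parts at most $2M-1$. The index $j$ is the number of parts. The index $r$ is the number of odd $\mu_i$, that is, the number of even parts of $\lambda$.

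## 4. The other two theorems in Uncu's introduction

Uncu deduces the next identity from his construction by moves and the two little Göllnitz identities. It follows from Theorem 1 and Euler's sum alone, by a calculation modelled on the classical proof of Lebesgue's identity.

**Corollary 3** ([7, Theorem 1.2]).
$$
\sum_{m,n\ge0}\frac{q^{3(m^2+m)/2+2mn+n^2+3n+2m+1}}{(q;q)_m(q^4;q^4)_{\lfloor n/2\rfloor}}
=\frac1{(q,q^5,q^6;q^8)_\infty}-\frac1{(q^2,q^3,q^7;q^8)_\infty}.
$$

*Proof.* Call the left side $S$. Its exponent is $G(m,n)+3(m+n)+1$. In (1), put $x=q^3$, multiply by $q$, and let $M\to\infty$. The limit may be taken termwise, because the indices contributing to a given power of $q$ lie in a finite set independent of $M$. Writing $j=r+s$ and summing over $s$ by (6), we obtain
$$
S=\sum_{r,s\ge0}\frac{q^{2r^2+3r+1+s^2+(2r+3)s}}{(q^2;q^2)_r(q^2;q^2)_s}
=\sum_{r\ge0}\frac{q^{2r^2+3r+1}(-q^{2r+4};q^2)_\infty}{(q^2;q^2)_r}.
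$$
Put $h=r+1$, include the vanishing term $h=0$, and apply (6) again:
$$
S=(-q^2;q^2)_\infty\sum_{h\ge0}\frac{q^{2h^2-h}(1-q^{2h})}{(q^4;q^4)_h}
=(-q^2;q^2)_\infty\bigl((-q;q^4)_\infty-(-q^3;q^4)_\infty\bigr).
$$
Finally, $1+t=(1-t^2)/(1-t)$ gives
$$
(-q^2;q^2)_\infty=\frac1{(q^2,q^6;q^8)_\infty},\qquad
(-q^c;q^4)_\infty=\frac{(q^{2c};q^8)_\infty}{(q^c,q^{c+4};q^8)_\infty}\quad(c=1,3).
$$
Substituting these proves the claim. ∎

The last result comes from the same kind of cancellation. Uncu derives it from a formula for partitions with Stanley–Boulet weights. After his Theorem 5.4 he also sketches a route through the $q$-binomial theorem. The proof below is a condensed form of that sketch, and no novelty is claimed for it.

**Proposition 4.** *For $h\ge0$ and $\varepsilon\in\{0,1\}$, the coefficient of $z^{2h+\varepsilon}$ in $1/(z,az;p)_\infty$ is*
$$
\frac1{(p^2;p^2)_h}\sum_{i=0}^h{h\brack i}_{p^2}\frac{(-a;p^2)_{i+\varepsilon}\,(-ap;p^2)_i}{(p;p^2)_{i+\varepsilon}}\,a^{2(h-i)}.
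$$

*Proof.* We have
$$
\frac1{(z,az;p)_\infty}=\frac{(-az;p)_\infty}{(z;p)_\infty}\cdot\frac1{(a^2z^2;p^2)_\infty}.
$$
By (5), the required coefficient is
$$
\sum_{i=0}^h\frac{(-a;p)_{2i+\varepsilon}}{(p;p)_{2i+\varepsilon}}\cdot\frac{a^{2(h-i)}}{(p^2;p^2)_{h-i}}.
$$
Now use $(u;p)_{2i+\varepsilon}=(u;p^2)_{i+\varepsilon}(up;p^2)_i$ with $u=-a$ and $u=p$. ∎

The choices $(z,a,p)=(xq,q^3,q^5)$ and $(xq^2,q,q^5)$ give the two identities of [7, Theorem 1.3].
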